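\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bfS}{\mathbf S}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Characterising Pythagorean representations]{A characterisation of Pythagorean representations and their C*-algebras}
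\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single linear relation detects the Pythagorean representations among all unitary representations of Thompson's groups. We then determine the C*-algebras that they generate: for $T$ it is the UCT Kirchberg algebra with $K_0=0$ and $K_1=\Z$, which settles a problem of Kalantar and Scarparo.
\end{abstract}
\maketitle

\section{Introduction}
Let $F_n\subset T_n\subset V_n$, $n\geq 2$, be the $n$-ary Thompson groups, written $F,T,V$ when $n=2$, see \cite{CFP,Brown}.
In \cite{BJ} Brothier and Jones built a unitary representation of these groups, called \emph{Pythagorean}, from any operators $A_0,\dots,A_{n-1}$ with $\sum_jA_j^*A_j=\id$.
They proved that the tuple dilates to a representation of the Cuntz algebra $O_n$, and that the Pythagorean representation is the restriction of this dilation to $V_n\subset O_n$.
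We prove a converse, in which the operators are recovered from a condition on the group representation alone.

\begin{definition}\label{def:additive}
A unitary representation $\pi$ of $F_n$, $T_n$ or $V_n$ is \emph{additive} if
$$(\id-\pi(g))(\id-\pi(h))=0$$
whenever $g$ and $h$ are supported in disjoint clopen subsets of the Cantor set.
\end{definition}

Our first main result (Theorem \ref{thm:converse}) is that \emph{a representation of $T_n$ or $V_n$ is Pythagorean if and only if it is additive and has no nonzero invariant vector}, and that the additive representations of $F_n$ are the subrepresentations of the Pythagorean ones.
For $n=2$ additivity reduces to the one equation
$$\pi(a)+\pi(b)=\id+\pi(ab),$$
where $a,b$ are the copies of the first standard generator of $F$ on the two halves of $[0,1]$ (Theorem \ref{thm:one}).

The closest earlier work is that of Brothier and Wijesena, for $n=2$.
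They classified the Pythagorean representations coming from pairs of matrices \cite{BW24,BW26}, and showed that for the class of diffuse pairs, in any dimension, the intertwiners of $F,T,V$ and $O_2$ coincide \cite{BW24}.
Those results start from a representation already known to be Pythagorean.
Besides the converse, we extend the comparison of unitary equivalence for $F$, $T$ and $O_2$ to all pairs (Corollary \ref{cor:equivalence}).

Since $O_n$ is simple, all nonzero Pythagorean representations of one of these groups $G$ generate the same C*-algebra $\cA(G)\subset O_n$.
Haagerup and Olesen proved that $\cA(F)\subsetneq\cA(T)\subsetneq\cA(V)=O_2$ \cite[Proposition 4.3]{HO}.
The middle term is the C*-algebra of the quasi-regular representation $\lambda_{T/F}$.
Kalantar and Scarparo showed that it is simple \cite{KS}, leaving the problem of whether it is a Kirchberg algebra.
Flores and Gondek recently obtained pure infiniteness and recorded that nuclearity remains open \cite{FG}.

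Our second main result (Theorem \ref{thm:Kirchberg}) is that \emph{$\cA(T_n)$ is a Kirchberg algebra satisfying the universal coefficient theorem (UCT), with}
$$K_0(\cA(T_n))=\Z/(n-1)\Z,\qquad K_1(\cA(T_n))=\Z.$$
The unit generates $K_0$, so this determines the algebra up to isomorphism.
We also show that $\cA(F)$ is nuclear and find its ideals and K-theory (Theorem \ref{thm:F}).
Along the way we answer the question of \cite[Section 6.2]{BJ} on the continuity of the rotations (Proposition \ref{prop:rotation}).

\section{Definitions}\label{sec:def}

Put $\fC=\{0,\dots,n-1\}^{\N}$ and let $\fC_\mu$ be the cylinder of sequences beginning with the finite word $\mu$.
The Cuntz algebra $O_n$ is generated by isometries $S_0,\dots,S_{n-1}$ with $\sum_jS_jS_j^*=1$.
It is simple, nuclear and satisfies the UCT, its $K_0$-group is $\Z/(n-1)\Z$ with generator $[1]$, and its $K_1$-group is zero \cite{Rordam}.
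Set $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$.
The elements $S_\nu S_\mu^*$ with $\mu,\nu$ nonempty span a dense unital $*$-subalgebra $L$.
We identify $S_\mu S_\mu^*$ with the characteristic function of $\fC_\mu$, so that $C(\fC)\subset O_n$.

For a homeomorphism $g$ of $\fC$ write $g:\mu\to\nu$ if $g(\mu\omega)=\nu\omega$ for all $\omega\in\fC$.
The group $V_n$ consists of the $g$ such that $g:\mu_i\to\nu_i$ for two finite partitions $(\fC_{\mu_i})_i$, $(\fC_{\nu_i})_i$ of $\fC$.
Its subgroups $F_n$ and $T_n$ are the elements preserving the lexicographic order and the associated cyclic order respectively.
Following \cite{Birget,Nek} we identify $g$ with the unitary $\sum_iS_{\nu_i}S_{\mu_i}^*$.
Then $g:\mu\to\nu$ gives $gS_\mu=S_\nu$, and $gfg^*=f\circ g^{-1}$ for $f\in C(\fC)$.

Here is the result of \cite[Section 7]{BJ} in the form that we need.
Given a tuple with $\sum_jA_j^*A_j=\id$ on $\fH$, there is a representation of $O_n$ on a space $\scrH\supset\fH$ for which $\fH$ is cyclic and $S_j^*|_{\fH}=A_j$.
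These two properties determine it, and its restrictions to $F_n,T_n,V_n$ are the Pythagorean representations of the tuple.
Taking $A_j=S_j^*$ shows that every representation of $O_n$ occurs.
Thus ``Pythagorean'' means ``extends to a unital representation of $O_n$ on the same space''.

Let $t:\fC\to[0,1]$ be the map given by expansion in base $n$, and put $\bfS=\R/\Z$.
Composing with $t$ gives inclusions $C(\bfS)\subset C[0,1]\subset O_n$.
Each point $x$ of $D:=\Z[1/n]/\Z$ has two preimages in $\fC$: the sequence $x^+$ which is eventually $0$ and the sequence $x^-$ which is eventually $n-1$.
The group $T_n$ acts on $\bfS$ and contains the rotation $r_x$ by any $x\in D$.

By an \emph{interval} $I=[x,y]$ we mean a nondegenerate subinterval of $[0,1]$ with $n$-adic endpoints when the group is $F_n$, and a positively oriented arc with distinct endpoints in $D$ when it is $T_n$.
We also regard $I$ as the clopen subset of $\fC$ running from $x^+$ to $y^-$, with characteristic function $\chi_I$.
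The interval corresponding to $\fC_\mu$ is $I_\mu$.
For a clopen set $Z$, let $G_Z$ be the group of elements of $G$ which are the identity outside $Z$.

\begin{definition}
If $G=T_n$ or $V_n$, every nonempty word is \emph{admissible} and has \emph{colour} $\kappa(\mu)=0$ in the trivial group $\Lambda$.
If $G=F_n$, the admissible words are those not of the form $0^k$ or $(n-1)^k$, $k\geq0$, and $\kappa(\mu)$ is the sum of the digits of $\mu$ in $\Lambda=\Z/(n-1)\Z$.
\end{definition}

We use the following standard facts, see \cite{CFP} and \cite[Section 4]{Brown}.
\begin{enumerate}
\item[(a)] Let $G=F_n$ or $T_n$. Any two powers of $n$ are the slopes at the two endpoints of $I$ of some element of $G_I$. The group $G_I$ moves any interior point of $I$ arbitrarily close to either endpoint. Hence an interval in the interior of $I$ has infinitely many pairwise disjoint $G_I$-translates.
\item[(b)] Let $\mu$ be admissible. There is $g\in G$ with $g:\mu\to\nu$ if and only if $\nu$ is admissible and $\kappa(\nu)=\kappa(\mu)$. (For $F_n$, the colour counts modulo $n-1$ the leaves to the left of $\mu$ in any tree having $\mu$ as a leaf.)
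\item[(c)] The group $T_n$ is simple, so it is generated by its subgroups $(T_n)_I$. The group $V_n$ is generated by the transpositions of two disjoint cylinders, and it can move any proper clopen set into any cylinder.
\item[(d)] The logarithms of the slopes at $0$ and $1$ identify $F/[F,F]$ with $\Z^2$, and every nontrivial normal subgroup of $F$ contains $[F,F]$. The group $V$ is simple. The groups $F,T,V$ act transitively on the dyadic points of $(0,1)$, the pairs of distinct points of $D$, and the nonempty proper clopen sets respectively.
\end{enumerate}

\section{Additive representations}\label{sec:additive}

Let $(\pi,\scrH)$ be a unitary representation of $G\in\{F_n,T_n,V_n\}$.
For $X\subset G$ let $p(X)\in\pi(X)''$ be the projection onto the orthogonal complement of the vectors fixed by $X$.
It depends only on the subgroup generated by $X$, and its range is the closed span of the ranges of the $\id-\pi(g)$, $g\in X$.
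Therefore $p(X)p(Y)=0$ if and only if $(\id-\pi(g))(\id-\pi(h))=0$ for all $g\in X$, $h\in Y$.

For a clopen set $Z$ put $p(Z):=p(G_Z)$.
This increases with $Z$ and satisfies $\pi(g)p(Z)\pi(g)^*=p(gZ)$.
If $\pi$ is additive, then disjoint clopen sets have orthogonal projections and
\begin{equation}\label{eq:local}
\pi(g)p(Z)=p(Z)\quad\text{if $g$ is the identity on $Z$.}
\end{equation}
Projections of this kind are a familiar tool for proving irreducibility, see \cite{DG} for Koopman representations and \cite{BW25,BW24} for diffuse Pythagorean ones.
We will use them to construct the Cuntz isometries.

\subsection{Cutting an interval}\mbox{ }

In this subsection $\pi$ is additive and $G=F_n$ or $T_n$.
The map $I\mapsto p(I)$ need not be finitely additive. We show that the defect depends only on the cutting point.

For $x\in D$ let $d(x)$ be the projection onto the vectors that are fixed by the stabiliser of $x$ in $G$ and lie in $p(I)\scrH$ for every interval $I$ having $x$ in its interior.
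When $G=F_n$ we use this definition for $x\neq0$ and put $d(0)=0$.

\begin{lemma}\label{lem:cut}
If $x\in D$ is interior to the interval $[x',x'']$, then we have the orthogonal sum
$$p([x',x''])=p([x',x])+d(x)+p([x,x'']).$$
\end{lemma}

\begin{proof}
Put $I=[x',x'']$ and $\Gamma=G_{[x',x]}\times G_{[x,x'']}$.
As $\Gamma$ fixes $x$, the three terms on the right are mutually orthogonal subprojections of $p(I)$.
So it suffices to show that a $\Gamma$-fixed vector $\xi\in p(I)\scrH$ lies in $d(x)\scrH$.

Let $\cI$ be the set of intervals that lie in the interior of $I$ and have $x$ in their interior.
Given $J,J'\in\cI$, fact (a) provides $g\in\Gamma$ with $gJ\subset J'$, so that
$$\|p(J)\xi\|=\|p(gJ)\xi\|\leq\|p(J')\xi\|.$$
Hence this norm is constant on $\cI$.
Comparing $J$ and $J'$ with $J\cap J'\in\cI$, we see that the vector $\eta=p(J)\xi$ itself does not depend on $J$.
Since $\Gamma$ permutes $\cI$, it fixes $\eta$.
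Thus $\xi-\eta$ is fixed by $\Gamma$ and by all the $G_J$, $J\in\cI$.

These groups generate $G_I$, because by (a) any element of $G_I$ becomes trivial near $x'$ and $x''$ after multiplication by an element of $\Gamma$.
As $\xi-\eta\in p(I)\scrH$ we get $\xi=\eta$. So $\xi\in p(J)\scrH$ for all $J\in\cI$.

Finally let $g\in G$ fix $x$, and choose $h\in\Gamma$ having the same two one-sided slopes at $x$ as $g$.
Then $h^{-1}g$ is the identity on some $J\in\cI$, and \eqref{eq:local} gives $\pi(g)\xi=\pi(h)\xi=\xi$.
\end{proof}

We give each defect to the interval on its right:
\begin{equation}\label{eq:q}
q([x,y]):=d(x)+p([x,y]).
\end{equation}
By the lemma, these are projections of $\pi(G)''$ and $q([x',x''])=q([x',x])+q([x,x''])$.

\subsection{Recovering the Cuntz isometries}\mbox{ }

The next proposition puts the three groups on the same footing.

\begin{proposition}\label{prop:q}
Let $\pi$ be an additive representation of $G\in\{F_n,T_n,V_n\}$ with no nonzero invariant vector.
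There are projections $q_\mu$, indexed by the finite words, such that:
\begin{enumerate}
\item $q_\emptyset=\id$ and $q_\mu=\sum_jq_{\mu j}$;
\item $\pi(g)q_\mu\pi(g)^*=q_\nu$ if $g\in G$ and $g:\mu\to\nu$;
\item $\pi(g)q_\mu=q_\mu$ if $g\in G$ and $g:\mu\to\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $G=F_n$ or $T_n$ put $q_\emptyset=\id$ and $q_\mu=q(I_\mu)$ for nonempty $\mu$.
Property (2) is clear.
If $g:\mu\to\mu$, then $g$ is the identity on $I_\mu$ and fixes its left endpoint, which gives (3).
For (1) it remains to see that $\sum_jq_j=\id$.
For $F_n$ this sum is $p([0,1])=\id$.
For $T_n$, any two of the intervals $I_\mu$ with $|\mu|=2$ lie in the interval complementary to a third, so their projections are orthogonal.
Hence $\sum_jq_j$ is a projection.
Every interval $I$ is a finite union of intervals $I_\mu$, so this projection dominates all the $p(I)$. By (c) it is the identity.

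For $G=V_n$ put $q_\mu=p(\fC_\mu)$. Only the equality $q_\mu=\sum_jq_{\mu j}$ needs a proof.
The $q_{\mu j}$ are orthogonal subprojections of $q_\mu$, so we must show that a vector $\xi\in q_\mu\scrH$ fixed by $\Gamma=\prod_jG_{\fC_{\mu j}}$ is zero.
Let $Z\subset\fC_\mu$ be the union of two cylinders given by words of length at least $|\mu|+3$.
It contains no $\fC_{\mu j}$, so by (c) it has infinitely many pairwise disjoint translates $g_kZ$ with $g_k\in\Gamma$.
The projections $p(g_kZ)$ are orthogonal and $\|p(g_kZ)\xi\|=\|p(Z)\xi\|$, hence $p(Z)\xi=0$.
So $\xi$ is fixed by all transpositions of two such cylinders.
Any transposition inside $\fC_\mu$ is a product of these, so by (c) the vector $\xi$ is fixed by $G_{\fC_\mu}\simeq V_n$. Therefore $\xi=0$.
\end{proof}

We can now reverse the construction of \cite{BJ}.

\begin{theorem}\label{thm:converse}
A unitary representation of $T_n$ or $V_n$ is Pythagorean if and only if it is additive and has no nonzero invariant vector.
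A unitary representation of $F_n$ is contained in a Pythagorean representation if and only if it is additive.
\end{theorem}

\begin{proof}
If $g$ is supported in the clopen set $Z$, then $1-g=\chi_Z(1-g)\chi_Z$ in $O_n$.
So Pythagorean representations and their subrepresentations are additive.
A $T_n$-invariant unit vector in a representation of $O_n$ would give an invariant probability measure on $\fC$.
This is impossible, since by (b) all proper cylinders would have the same mass.

Conversely, let $\pi$ be an additive representation of $G$ with no nonzero invariant vector, and put $\scrH_\mu=q_\mu\scrH$.
For admissible words $\mu,\nu$ of the same colour choose $g:\mu\to\nu$ in $G$, and let $U_{\nu,\mu}:\scrH_\mu\to\scrH_\nu$ be the restriction of $\pi(g)$.
By Proposition \ref{prop:q} this is a unitary that does not depend on $g$.
Consequently $U_{\lambda,\nu}U_{\nu,\mu}=U_{\lambda,\mu}$, and $U_{\nu,\mu}$ restricts to $U_{\nu j,\mu j}$ on $\scrH_{\mu j}$.

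Choosing one admissible word of each colour $i\in\Lambda$, we obtain Hilbert spaces $\fK_i$ and unitaries $U_\mu:\fK_{\kappa(\mu)}\to\scrH_\mu$ with $U_{\nu,\mu}U_\mu=U_\nu$.
Define operators $s_0,\dots,s_{n-1}$ on $\fK=\oplus_{i\in\Lambda}\fK_i$ by
$$s_j|_{\fK_{i+j}}=U_\mu^*U_{\mu j}:\fK_{i+j}\to\fK_i,\qquad \kappa(\mu)=i.$$
The choice of $\mu$ is irrelevant, since
$U_\nu^*U_{\nu j}=U_\mu^*U_{\nu,\mu}^*U_{\nu j,\mu j}U_{\mu j}=U_\mu^*U_{\mu j}$.
From $\scrH_\mu=\oplus_j\scrH_{\mu j}$ we get $\fK_i=\oplus_js_j\fK_{i+j}$.
Hence $S_j\mapsto s_j$ defines a representation $\beta$ of $O_n$ on $\fK$.

For admissible $\mu$ put $W_\mu=\beta(S_\mu)U_\mu^*:\scrH_\mu\to\fK$.
On $\scrH_{\mu j}$ we have
$$W_{\mu j}=\beta(S_\mu)U_\mu^*U_{\mu j}U_{\mu j}^*=W_\mu.$$
Disjoint cylinders give orthogonal domains and orthogonal ranges.
So the $W_\mu$ assemble into an isometry $W$ defined on the closed span $\scrH'$ of the $\scrH_\mu$ with $\mu$ admissible.
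If $g:\mu\to\nu$ with $\mu$ admissible and $\xi\in\scrH_\mu$, then
$$W\pi(g)\xi=\beta(S_\nu)U_\nu^*U_{\nu,\mu}\xi=\beta(gS_\mu)U_\mu^*\xi=\beta(g)W\xi.$$
For a fixed $g$ this applies to all sufficiently long admissible words.
Thus $\scrH'$ is invariant and $W$ is an intertwiner.
If $G=T_n$ or $V_n$, the words of length one are admissible. Then $\scrH'=\scrH$, the isometry $W$ is onto, and $\pi$ is Pythagorean.

If $G=F_n$, then $\scrH=\scrH'\oplus\bigcap_k\scrH_{0^k}\oplus\bigcap_k\scrH_{(n-1)^k}$.
By Proposition \ref{prop:q} the second summand is invariant, and the elements of slope $1$ at $0$ act trivially on it.
So there $\pi(g)=w^{\log_ng'(0)}$ for some unitary $w$.
Now consider the tuple $(w,0,\dots,0)$ on this summand $\fH$.
In its dilation we have $S_0^*=w$ and $S_0=w^{-1}$ on $\fH$, so an element $g:0^k\to0^l$ acts on $\fH$ by $w^{k-l}=w^{\log_ng'(0)}$.
The second summand is therefore contained in a Pythagorean representation, and symmetrically so is the third.
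Finally, the case $w=\id$ takes care of the invariant vectors of a general additive representation of $F_n$.
\end{proof}

\begin{remark}
Subrepresentations cannot be avoided for $F_n$. Indeed, $F_n$ has nontrivial additive characters, while nonzero representations of $O_n$ are infinite dimensional.
\end{remark}

\subsection{A single relation: $n=2$}\mbox{ }

Let $x_0\in F$ be given by $00\to0$, $01\to10$, $1\to11$.
Let $a$ and $b$ be its rescaled copies supported in $[0,1/2]$ and $[1/2,1]$.

\begin{theorem}\label{thm:one}
A unitary representation $\pi$ of $F$, $T$ or $V$ is additive if and only if $\pi(a)+\pi(b)=\id+\pi(ab)$.
\end{theorem}

\begin{proof}
The relation says that $p(\{a\})p(\{b\})=0$, so it is necessary. Assume that it holds.
Conjugating by $G_{\fC_0}\times G_{\fC_1}$ gives $p(N)p(N')=0$, where $N$ and $N'$ are the normal closures of $a$ in $G_{\fC_0}$ and of $b$ in $G_{\fC_1}$.
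If $G=V$, simplicity gives $p(\fC_0)p(\fC_1)=0$, and we conclude by transitivity on clopen sets.

Let $G=F$ or $T$.
For an interval $I\subset[0,1]$ let $\phi_I:F_I\to\Z$ be the sum of the base $2$ logarithms of the slopes at the two ends of $I$, and put $N_I=\ker\phi_I$.
The end slopes of $x_0$ are $2$ and $1/2$, so (d) gives $N=N_{[0,1/2]}$ and $N'=N_{[1/2,1]}$.
Conjugating by $F$ we obtain
\begin{equation}\label{eq:N}
p(N_{[0,x]})\,p(N_{[x,1]})=0\quad\text{for all dyadic }x\in(0,1).
\end{equation}

We claim that $p(N)=p([0,1/2])$.
On the space of $N$-fixed vectors, each $g\in F_{[0,1/2]}$ acts by $w^{\phi_{[0,1/2]}(g)}$ for one unitary $w$.
Let $g$ be the copy of $x_0$ on $[0,1/4]$, and let $h\in F_{[3/8,1/2]}$ have slope $2$ on the left of $1/2$.
Both act by $w$.
But $g\in N_{[0,1/4]}$ and $h\in N_{[1/4,1]}$, so \eqref{eq:N} gives $(\id-w)^2=0$.
As $w$ is unitary we get $w=\id$, which is the claim.

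By symmetry $p(N')=p([1/2,1])$, and so $p([0,1/2])p([1/2,1])=0$.
By transitivity $p(I)p(J)=0$ for all intervals with disjoint interiors.
To conclude, an element of $G$ supported in a proper clopen set $Z$ is a product of elements supported in the maximal intervals of $Z$.
\end{proof}

\section{Thompson's group $T_n$}\label{sec:T}

\subsection{Two extensions of the quasi-regular representation}\mbox{ }

The formula $S_j\delta_\omega=\delta_{j\omega}$ represents $O_n$ on $\ell^2(\{x^+:x\in D\})$ and on $\ell^2(\{x^-:x\in D\})$.
Identifying both spaces with $\ell^2(D)$ we get two representations $\beta_+,\beta_-$.
They are the dilations of the scalar tuples $(1,0,\dots,0)$ and $(0,\dots,0,1)$.
On $T_n$ both are equal to the quasi-regular representation $\lambda_{T_n/F_n}$, compare \cite[Section 6.1]{BJ}.
We will see that their difference is all that is lost on restricting from $O_n$ to $T_n$.

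Put $\Delta=\beta_+-\beta_-$ and $\theta_\pm(z)=\langle\beta_\pm(z)\delta_0,\delta_0\rangle$.
Let $\cK$ be the compact operators of $\ell^2(D)$, with matrix units $e_{x,y}$.
For $g\in T_n$ we have
$$\Delta(g\chi_{[x,y]})=e_{gx,x}-e_{gy,y}.$$
By (b) the elements $g\chi_I$ span $L$.
Hence $\Delta(L)$ consists of matrices with finitely many nonzero entries, and $\Delta(O_n)\subset\cK$.

\begin{lemma}\label{lem:states}
Let $B$ be a C*-algebra containing $O_n$ unitally. Put $B^+=\{c\in B:S_0c=c\}$ and $B^-=\{c\in B:S_{n-1}c=c\}$.
For $z\in O_n$ we have
$$c^*zc'=\theta_\pm(z)c^*c'\ \text{ if }c,c'\in B^\pm,\qquad c^*zc'=0\ \text{ if }c\in B^-,\ c'\in B^+.$$
\end{lemma}

\begin{proof}
It is enough to take $z=S_\nu S_\mu^*$.
If $c\in B^+$, then $S_\mu^*c=c$ when $\mu$ is a power of the digit $0$, and $S_\mu^*c=0$ otherwise.
The vector $\delta_0$ obeys the same rule under $\beta_+$.
This, together with the analogous rule for $B^-$, gives the first formula.
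In the second, $c^*zc'$ is either $0$ or $c^*c'=c^*S_{n-1}^*S_0c'=0$.
\end{proof}

Let $\beta$ be any representation of $O_n$, and let $M_+$, $M_-$ be the spaces of vectors fixed by $S_0$ and $S_{n-1}$ respectively.
Apply the lemma to the projections onto $M_\pm$.
It shows that the maps $\beta_\pm(z)\delta_0\otimes\xi\mapsto\beta(z)\xi$ define isometric intertwiners on $\ell^2(D)\otimes M_\pm$ with orthogonal ranges.
Therefore
$$\beta=\beta^\circ\oplus(\beta_+\otimes\id_{M_+})\oplus(\beta_-\otimes\id_{M_-}),$$
where neither $\beta^\circ(S_0)$ nor $\beta^\circ(S_{n-1})$ has a nonzero fixed vector.

\begin{definition}
Let $\tilde\beta$ be the representation of $O_n$ on the same space obtained by replacing $\beta_-$ with $\beta_+$ in this decomposition. It agrees with $\beta$ on $\ker\Delta$, and in particular on $T_n$.
\end{definition}

\begin{proposition}\label{prop:vN}
The projections \eqref{eq:q} of $\beta|_{T_n}$ are $q(I)=\tilde\beta(\chi_I)$.
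Consequently $\beta(T_n)''=\tilde\beta(O_n)''$.
Two representations $\beta,\gamma$ of $O_n$ are unitarily equivalent on $T_n$ if and only if $\tilde\beta\simeq\tilde\gamma$.
\end{proposition}

\begin{proof}
Let $I=[x,y]$ and $G=T_n$. We compute on each summand.
On $\ell^2(D)$ the $G_I$-orbits of interior points of $I$ are infinite, so $p(I)$ is the projection onto the functions supported in the interior of $I$.
Lemma \ref{lem:cut} gives $d(x)=e_{x,x}$, and thus $q(I)=\beta_+(\chi_I)$.

For $\beta^\circ$ we claim that $p(I)=\beta^\circ(\chi_I)$.
The inequality $\leq$ is clear.
Let $\xi$ be a $G_I$-fixed vector in the range of $\beta^\circ(\chi_I)$.
Its spectral measure on $\fC$ is finite and $G_I$-invariant, so by (a) it is carried by $\{x^+,y^-\}$.
The spectral component $\xi'$ of $\xi$ at $x^+$ is again $G_I$-fixed.
After a rotation we may suppose $x=0$.
Take $g\in G_I$ with $g:0^k\to0^{k+1}$ for some $k$. Omitting $\beta^\circ$ we have
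$$\xi'=g\xi'=gS_0^kS_0^{*k}\xi'=S_0S_0^kS_0^{*k}\xi'=S_0\xi',$$
so $\xi'=0$.
The component at $y^-$ vanishes in the same way, which proves the claim.
Lemma \ref{lem:cut} now gives $d(x)=0$ and $q(I)=\beta^\circ(\chi_I)$.

We have shown that $\tilde\beta(g\chi_I)=\beta(g)q(I)$ for $g\in T_n$.
The right hand side belongs to $\beta(T_n)''$ and is defined in terms of $\beta|_{T_n}$ only.
Since the $g\chi_I$ span $L$, the other assertions follow.
\end{proof}

Because this holds for \emph{every} representation, it determines the norm closure too.

\begin{theorem}\label{thm:equaliser}
We have $\cA(T_n)=\{z\in O_n:\beta_+(z)=\beta_-(z)\}$. In particular $C(\bfS)\subset\cA(T_n)$.
\end{theorem}

\begin{proof}
The inclusion $\subset$ is clear.
Let $z\in\ker\Delta$ and let $\beta$ be the universal representation of $O_n$.
Then $\beta(z)=\tilde\beta(z)$ lies in $\beta(T_n)''$, which is the ultraweak closure of $\beta(\cA(T_n))$.
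Every bounded functional on $O_n$ is ultraweakly continuous in this representation.
So any such functional that vanishes on $\cA(T_n)$ vanishes at $z$, and $z\in\cA(T_n)$ by the Hahn--Banach theorem.
\end{proof}

The following statement is known \cite{KS,FG}. We include the short proof that is available once $C(\bfS)$ is in the algebra.

\begin{proposition}\label{prop:pi}
The C*-algebra $\cA(T_n)$ is simple and purely infinite.
\end{proposition}

\begin{proof}
Given a nonzero positive $z\in\cA(T_n)$, it suffices to find $v\in\cA(T_n)$ with $v^*zv$ invertible.
Let $\Omega\subset\fC$ be the set of sequences that are not eventually periodic.
The representation of $O_n$ on $\ell^2(\Omega)$ is faithful, so $c=\langle z\delta_\omega,\delta_\omega\rangle>0$ for some $\omega\in\Omega$.
If $z'=S_\nu S_\lambda^*$, then $S_\mu^*z'S_\mu=\langle z'\delta_\omega,\delta_\omega\rangle1$ for all long prefixes $\mu$ of $\omega$, because the shifts of $\omega$ are pairwise distinct.
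By approximation, $S_\mu^*zS_\mu\geq c/2$ for some nonempty $\mu$.

Choose positive functions $f_1,f_2\in C(\bfS)$, supported in intervals $J_1,J_2$, with $f_1^2+f_2^2=1$.
Using (a) and rotations, choose $g_1,g_2\in T_n$ such that $g_1J_1$ and $g_2J_2$ are disjoint subsets of $I_\mu$.
Then $v=g_1f_1+g_2f_2$ is an isometry of $\cA(T_n)$ with $v=S_\mu S_\mu^*v$. Hence $v^*zv\geq c/2$.
\end{proof}

\subsection{Nuclearity and K-theory}\mbox{ }

For a C*-algebra $A$ write $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$.
We use the following result of Barlak and Szab\'o \cite[Section 2]{BS}.
\emph{Let $A,E$ be separable, and let $\iota:A\to E$, $\Psi:E\to A_\infty$ be $*$-homomorphisms such that $\Psi\circ\iota$ is the inclusion as constant sequences.
Then $K_*(\iota)$ is injective. If moreover $E$ is nuclear and satisfies the UCT, then the same is true of $A$.}

To construct $E$ we replace the equality $\beta_+(z)=\beta_-(z)$ by a path joining its two sides.
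This is in the spirit of Putnam's excision theorem for kernels of derivations \cite{Putnam}, although we do not use that theorem.

\begin{definition}
Let $E$ be the C*-algebra of triples $(z,f_+,f_-)$, where $z\in O_n$ and $f_\pm:[0,1]\to B(\ell^2(D))$ satisfy
$$k_\pm:=f_\pm-\beta_\pm(z)\in C_0(0,1]\otimes\cK\quad\text{and}\quad f_+(1)=f_-(1).$$
Let $\iota:\cA(T_n)\to E$ be given by constant paths: $\iota(z)=(z,\beta_+(z),\beta_-(z))$.
\end{definition}

The condition at $1$ can be rewritten as
\begin{equation}\label{eq:match}
\Delta(z)+k_+(1)-k_-(1)=0.
\end{equation}
Since $\Delta(O_n)\subset\cK$, every $z\in O_n$ occurs as a first coordinate. Joining the two paths at $1$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to C_0(\R)\otimes\cK\to E\to O_n\to0.
\end{equation}
Hence $E$ is separable, nuclear and satisfies the UCT.

To return from $E$ to $\cA(T_n)$ we excise the pure states $\theta_\pm$, in the sense of \cite{AAP}.
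What matters is to do so with elements on which $\Delta$ can be computed exactly.

\begin{proposition}\label{prop:split}
There is a $*$-homomorphism $\Psi:E\to\cA(T_n)_\infty$ such that $\Psi\circ\iota$ is the inclusion as constant sequences.
\end{proposition}

\begin{proof}
For $m\geq1$ consider the contractions of $O_n$
$$y_m^+=\frac1m\sum_{i=1}^mS_0^i(1-t),\qquad y_m^-=\frac1m\sum_{i=1}^mS_{n-1}^i\,t,\qquad h_m^\pm=y_m^\pm(y_m^\pm)^*.$$
For $x\in D\setminus\{0\}$, viewed in $(0,1)$, both $\beta_+(S_0^i(1-t))$ and $\beta_-(S_0^i(1-t))$ send $\delta_x$ to $(1-x)\delta_{x/n^i}$.
The first fixes $\delta_0$ and the second annihilates it.
So on $\C\delta_0\oplus\delta_0^\perp$ we have $\beta_+(y_m^+)=1\oplus Y_m$ and $\beta_-(y_m^+)=0\oplus Y_m$, with the same operator $Y_m$.
The same holds for $y_m^-$ with the roles of $\beta_+$ and $\beta_-$ exchanged.
Therefore
\begin{equation}\label{eq:Delta}
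\Delta\big(r_x\varphi(h_m^\pm)r_y^*\big)=\pm\varphi(1)e_{x,y}\qquad(\varphi\in C_0(0,1],\ x,y\in D).
\end{equation}

Let $h^\pm$ be the class of $(h_m^\pm)_m$ in $B=(O_n)_\infty$.
The norms of $(S_0-1)y_m^+$ and $(S_{n-1}-1)y_m^-$ are at most $2/m$.
In the notation of Lemma \ref{lem:states} this gives $h^\pm\in B^\pm$, and then $\varphi(h^\pm)\in B^\pm$ for all $\varphi\in C_0(0,1]$.
Now $\theta_\pm(r_y^*r_x)$ is $1$ if $x=y$ and $0$ otherwise. So the lemma shows that
$$\psi_\pm(\varphi\otimes e_{x,y})=r_x\varphi(h^\pm)r_y^*$$
defines $*$-homomorphisms on each finite matrix algebra over $C_0(0,1]$.
They extend to $*$-homomorphisms $\psi_\pm:C_0(0,1]\otimes\cK\to B$, whose ranges are orthogonal by the same lemma.

We claim that
\begin{equation}\label{eq:module}
z\psi_\pm(k)=\psi_\pm(\beta_\pm(z)k)\qquad(z\in O_n,\ k\in C_0(0,1]\otimes\cK).
\end{equation}
By continuity we may take $z\in L$ and $k=\varphi\otimes e_{x,y}$.
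Write $\beta_\pm(z)\delta_x$ as a finite sum $\sum_{x'}c_{x'}\delta_{x'}$ and put $z'=zr_x-\sum_{x'}c_{x'}r_{x'}$.
Then $\theta_\pm(z'^*z')=0$, so $z'\varphi(h^\pm)=0$ by Lemma \ref{lem:states}. This is the claim.

It follows from \eqref{eq:module}, its adjoint and the orthogonality of the ranges that
$$\Psi(z,f_+,f_-)=z+\psi_+(k_+)+\psi_-(k_-)$$
is a $*$-homomorphism $E\to B$. Clearly $\Psi(\iota(z))=z$.

It remains to see that $\Psi$ takes its values in the closed subalgebra $\cA(T_n)_\infty$ of $B$.
The elements of $E$ for which $z\in L$ and $k_\pm$ have finitely many nonzero entries are dense.
Indeed, approximate $z,k_+,k_-$ separately by elements of this form.
The left hand side of \eqref{eq:match} becomes a finite matrix $c$ of small norm, and subtracting the path $s\mapsto sc$ from $k_+$ restores the equation.
For such an element write $k_\pm=\sum\varphi^\pm_{x,y}\otimes e_{x,y}$.
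Its image under $\Psi$ is represented by the sequence
$$z_m=z+\sum r_x\varphi^+_{x,y}(h_m^+)r_y^*+\sum r_x\varphi^-_{x,y}(h_m^-)r_y^*.$$
By \eqref{eq:Delta} and \eqref{eq:match} we have $\Delta(z_m)=\Delta(z)+k_+(1)-k_-(1)=0$.
So $z_m\in\cA(T_n)$ for every $m$, by Theorem \ref{thm:equaliser}.
\end{proof}

\begin{theorem}\label{thm:Kirchberg}
The C*-algebra $\cA(T_n)\simeq C^*_{\lambda_{T_n/F_n}}(T_n)$ is a unital Kirchberg algebra satisfying the UCT.
Its $K_0$-group is $\Z/(n-1)\Z$, generated by $[1]$, and its $K_1$-group is $\Z$, generated by $u=e^{2\pi it}\in C(\bfS)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:split} and the result of Barlak and Szab\'o, $\cA(T_n)$ is nuclear and satisfies the UCT, and $K_*(\iota)$ is injective.
By Proposition \ref{prop:pi} it is a Kirchberg algebra.

The six-term sequence of \eqref{eq:ext} reads
$$0\to K_0(E)\to\Z/(n-1)\Z\to\Z\to K_1(E)\to0,$$
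and the middle map is necessarily zero.
Hence $K_0(E)=\Z/(n-1)\Z$ is generated by $[1]$, so $K_0(\iota)$ is onto.
Moreover $K_1(E)=\Z$ is generated by the unitary $(1,\,s\mapsto\exp(2\pi ise_{0,0}),\,1)$.
Since $\Delta(t)=-e_{0,0}$, the triple
$$\hat t=(t,\ s\mapsto\beta_+(t)+se_{0,0},\ \beta_-(t))$$
is a self-adjoint element of $E$.
The generator above equals $\iota(u)^*\exp(2\pi i\hat t)$, whose class is $-[\iota(u)]$.
So $K_1(\iota)$ is onto and $[u]$ generates $K_1(\cA(T_n))$.
\end{proof}

\begin{remark}
By the Kirchberg--Phillips theorem, unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$ \cite{Rordam}.
Thus $\cA(T)$ is the unique unital Kirchberg algebra that is KK-equivalent to $C_0(\R)$. In particular it is not even abstractly isomorphic to $O_2$.

Scarparo proved that the essential C*-algebra of the groupoid of germs of $T$ on the circle is a Kirchberg algebra \cite{Scarparo}.
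That algebra is generated by $T$ \emph{together with} $C(\bfS)$.
Theorem \ref{thm:equaliser} shows that the group alone already generates the continuous functions.
\end{remark}

\subsection{Continuity of the rotations}\mbox{ }

Give $D$ the topology of the circle.
In \cite[Section 6.2]{BJ} a condition is asked for under which the rotations act continuously.
Here is a necessary and sufficient one, obtained by an argument of Stone--von Neumann type.
For a tuple on $\fH$ put $C=n^{-1/2}\sum_jA_j$ and $A_\mu=A_{\mu_m}\cdots A_{\mu_1}$, where $m=|\mu|$.

\begin{proposition}\label{prop:rotation}
Let $(\pi,\scrH)$ be the Pythagorean representation of $T_n$ given by $(A_0,\dots,A_{n-1})$. The following are equivalent:
\begin{enumerate}
\item the map $x\mapsto\pi(r_x)$ is strongly continuous on $D$;
\item $\lim_m\lim_k\sum_{|\mu|=m}\|C^kA_\mu\xi\|^2=\|\xi\|^2$ for all $\xi\in\fH$;
\item $\pi$ is equivalent to the representation given by $(w/\sqrt n,\dots,w/\sqrt n)$ for some unitary $w$.
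\end{enumerate}
\end{proposition}

\begin{proof}
We let $O_n$ act on $\scrH$ by the dilation.
The operator $R=n^{-1/2}\sum_jS_j$ is an isometry, and $R^kR^{*k}$ is the average of the rotations by multiples of $n^{-k}$.
So the space $\fK$ of rotation invariant vectors is $\bigcap_kR^k\scrH$, on which $R^*$ restricts to a unitary $w$.
Since $S_j^*R=n^{-1/2}$, we have $S_j^*|_{\fK}=w/\sqrt n$ for all $j$. Hence
\begin{equation}\label{eq:refine}
S_\mu\xi=n^{-k/2}\sum_{|\nu|=k}S_{\mu\nu}w^k\xi\qquad(\xi\in\fK).
\end{equation}
The spaces $\fK_m=\oplus_{|\mu|=m}S_\mu\fK$ therefore increase, and the closure $\fK_\infty$ of their union is $O_n$-invariant.

We claim that $\fK_\infty$ is the space $\scrH_c$ of vectors $\eta$ for which $x\mapsto r_x\eta$ is continuous.
Note that $\scrH_c$ is closed and rotation invariant.
Counting the common terms of \eqref{eq:refine} and its rotate, for large $k$, gives
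$$\langle r_xS_\mu\xi,S_\mu\xi\rangle=(1-n^{|\mu|}x)\|\xi\|^2$$
for $\xi\in\fK$, $\mu$ nonempty and $n$-adic $x\in[0,n^{-|\mu|}]$. So $\fK_\infty\subset\scrH_c$.
Conversely, the action of $D$ on $\scrH_c$ extends continuously to $\bfS$, so $\scrH_c$ is spanned by vectors $\eta$ with $r_x\eta=e^{2\pi ikx}\eta$ for some $k\in\Z$.
As $r_xur_x^*=e^{-2\pi ix}u$, we have $u^k\eta\in\fK$ and thus $\eta\in\fK_\infty$. This proves the claim.

So (1) means that $\fK_\infty=\scrH$ or, since $\fH$ is cyclic, that $\fH\subset\fK_\infty$.
On $\fH$ we have $S_\mu^*=A_\mu$ and $R^*=C$. Hence the projection of $\xi\in\fH$ on $\fK_m$ has squared norm $\lim_k\sum_{|\mu|=m}\|C^kA_\mu\xi\|^2$, and (1) is equivalent to (2).
If (1) holds, then $\fK$ is cyclic and $\scrH$ is the dilation of $(w/\sqrt n,\dots,w/\sqrt n)$, which is (3).
Finally, for a tuple of this form $C$ is unitary, so it satisfies (2) and hence (1).
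\end{proof}

\section{Thompson's group $F$}\label{sec:F}

Here $n=2$.
Let $\cJ$ be the hereditary subalgebra of $\cA(T)$ generated by $C_0(0,1)$, that is, the closed span of the $f_1gf_2$ with $g\in T$ and $f_1,f_2\in C_c(0,1)$.
Let
$$X=\{(\zeta_0,\zeta_1)\in\C^2:|\zeta_0|=|\zeta_1|=1,\ (1-\zeta_0)(1-\zeta_1)=0\}$$
be the figure eight.

\begin{theorem}\label{thm:F}
The algebra $\cJ$ is isomorphic to $\cA(T)\otimes\cK$. It is the smallest nonzero closed ideal of $\cA(F)$, and $\cA(F)/\cJ\simeq C(X)$.
In particular $\cA(F)$ is nuclear, satisfies the UCT, and has $K_0=\Z$ and $K_1=\Z^3$.
\end{theorem}

\begin{proof}
The algebra $\cJ$ is nonunital, since it shares an approximate unit with $C_0(0,1)$.
It is simple and purely infinite by Proposition \ref{prop:pi}.
A separable algebra with these three properties is stable (Zhang's dichotomy), and a full hereditary subalgebra of a separable algebra is stably isomorphic to it (L.~G.~Brown's theorem), see \cite{Rordam}.
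So $\cJ\simeq\cA(T)\otimes\cK$.

We show next that $\cJ\subset\cA(F)$.
Let $\beta$ be the universal representation of $O_2$.
For an interval $I\subset(0,1)$ we have $T_I=F_I$, so Lemma \ref{lem:cut} and Proposition \ref{prop:vN} give $\tilde\beta(\chi_I)=q(I)\in\beta(F)''$.
Any $f\in C_0(0,1)$ is a norm limit of linear combinations of such $\chi_I$, hence $\beta(f)=\tilde\beta(f)\in\beta(F)''$.
As in Theorem \ref{thm:equaliser} this implies $f\in\cA(F)$.
Now $f_1gf_2=gf$, where $f=(f_1\circ g)f_2$ vanishes near $0$ and $g^{-1}(0)$.
Splitting $f$ into at most two pieces, we may suppose that it is supported in an interval $I$ such that $I$ and $gI$ lie in $(0,1)$.
Then $g$ agrees on $I$ with some $h\in F$, and $gf=hf\in\cA(F)$.

Since $F$ normalises $C_0(0,1)$, the algebra $\cJ$ is an ideal of $\cA(F)$.
It acts nondegenerately in the faithful representation $\ell^2(\Omega)$ of Proposition \ref{prop:pi}, so it is essential.
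Being simple, it is contained in every nonzero closed ideal.

If $g\in[F,F]$, then $1-g=f(1-g)f\in\cJ$ for any $f\in C_c(0,1)$ equal to $1$ on the support of $g$.
So $\cA(F)/\cJ$ is commutative.
As $\cJ$ has no characters, the spectrum of this quotient is the set of all characters of $\cA(F)$.
By Theorems \ref{thm:converse} and \ref{thm:one}, these are the characters $g\mapsto\zeta_0^{\log_2g'(0)}\zeta_1^{\log_2g'(1)}$ of $F$ that annihilate $(1-a)(1-b)$.
Such a character sends $a$ to $\zeta_0$ and $b$ to $\zeta_1^{-1}$, so the spectrum is $X$.

Nuclearity and the UCT now follow from Theorem \ref{thm:Kirchberg}.
We have $K_0(C(X))=\Z[1]$ and $K_1(C(X))=\Z^2$, while $K_0(\cJ)=0$ and $K_1(\cJ)=\Z$.
The unit lifts, so both boundary maps vanish, and we obtain the stated groups.
\end{proof}

This tells us when two arbitrary Pythagorean pairs give the same representation of $F$.
For diffuse pairs and for pairs of matrices, compare \cite{BW24,BW26}.

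\begin{corollary}\label{cor:equivalence}
For any representations $\beta,\gamma$ of $O_2$,
$$\beta|_F\simeq\gamma|_F\iff\beta|_T\simeq\gamma|_T\iff\tilde\beta\simeq\tilde\gamma.$$
\end{corollary}

\begin{proof}
In view of Proposition \ref{prop:vN}, we only need to pass from $F$ to $T$.
A unitary $U$ intertwining the actions of $F$ also intertwines those of $\cJ$.
Since $\cJ\cA(T)\cJ\subset\cJ$, the rule
$$\beta(zc)\xi\mapsto\gamma(zc)U\xi\qquad(z\in\cA(T),\ c\in\cJ)$$
preserves inner products.
Its domain and range are total because $\cA(T)$ is simple. So it extends to a unitary, which intertwines the actions of $T$.
\end{proof}

It also follows that the three algebras of Haagerup and Olesen are obtained from the full group C*-algebras by imposing one relation.

\begin{corollary}
The quotients of $C^*(F)$, $C^*(T)$ and $C^*(V)$ by the closed ideal generated by $(1-a)(1-b)$ are respectively $\cA(F)$, $\C\oplus\cA(T)$ and $\C\oplus O_2$.
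\end{corollary}

\begin{proof}
By Theorem \ref{thm:one}, the representations of the quotient are the additive representations.
Theorem \ref{thm:converse} gives the result for $F$.
For $G=T,V$ it embeds the quotient in $\C\oplus\cA(G)$ by $g\mapsto(1,g)$.
The image maps onto $\cA(G)$. It contains $(1,0)$, since otherwise the simple infinite dimensional algebra $\cA(G)$ would have a character.
Finally $\cA(V)=O_2$ by \cite[Proposition 4.3]{HO}.
\end{proof}

For $n\geq3$ the colours prevent $F_n$ from realising all the germs of $T_n$ on $(0,1)$, so the proof of Theorem \ref{thm:F} does not apply as it stands.

\begin{question}
What are the ideals and the K-theory of $\cA(F_n)$ for $n\geq3$?
\end{question}

\end{document}
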